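\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\hno}{\mathcal H^{N-1}}
\newcommand{\ob}{\overline{\Omega}}
\newcommand{\ca}{\mathbf 1}
\newcommand{\restr}{\mathbin{\llcorner}}

\title[Multi-phase transitions with moving wells]{A short proof of the sharp
interface limit for multi-phase transitions with moving wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

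\begin{abstract}
A short proof is given of the theorem of Cristoferi and Gravina on compactness
and $\Gamma$-convergence for the vectorial Modica--Mortola functional with
finitely many space-dependent wells. The lower bound comes from calibrations
that are constant near the wells, and the recovery sequence is an explicit
function of the mollified phases. Neither minimizing geodesics nor polyhedral
approximations are used. The potential need only be continuous, and it may
vanish at the wells at any rate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The compositions at which a mixture is stable depend on its temperature. If the
temperature varies across the container $\Omega\subset\R^N$, the van der
Waals--Cahn--Hilliard theory therefore leads to the energy
\[
\f_\e(u)\coloneqq\int_\Omega\left[\frac1\e W(x,u(x))+\e|\nabla u(x)|^2\right]dx,
\qquad u\in H^1(\Omega;\R^M),
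\]
in which the zeros $z_1(x),\dots,z_k(x)$ of $W(x,\cdot)$ move with $x$.
Cristoferi and Gravina \cite{CG} identified the $\Gamma$-limit of $\f_\e$ as
$\e\to0$. We prove their main theorem by a shorter argument, which needs fewer
assumptions and quotes only textbook facts about functions of bounded variation.

\subsection{Previous works}
For fixed wells the limit was found by Modica and Mortola \cite{MM}, Modica
\cite{Mod} and Sternberg \cite{Ste} in the scalar case, by Fonseca and Tartar
\cite{FT} for two wells in $\R^M$, and by Baldo \cite{Bal} for $k$ wells. Moving
scalar wells appear in \cite{Ste} and in the work of Bouchitt\'e \cite{Bou}.

The proof for moving vectorial wells in \cite{CG} has two demanding parts. The
first is a uniform bound on the Euclidean length of minimizing geodesics for a
family of degenerate metrics. It enters the compactness result and both
inequalities, and to obtain it $W$ is taken to be exactly quadratic near the
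wells. The second is the recovery sequence. There the limit is approximated by
polyhedral partitions (see \cite{Bal} and also \cite{BCG}), and one-dimensional
profiles are then glued along the faces and around the junctions.

Later work weakened the hypotheses but kept the length bound. Cristoferi,
Fonseca and Ganedi \cite{CFG} assume two-sided quadratic estimates near the
wells. Cristoferi, Deutsch and Pignatelli \cite{CDP} treat two wells, which may
be much rougher than ours and may even jump. They assume that $W$ is comparable
to a doubling function of the distance from the wells, and that it satisfies a
relative continuity condition in $x$.

Sharp upper bounds obtained by mollifying a general $BV$ limit, with no density
theorem, are due to Poliakovsky \cite{Pol1} and to Conti and De Lellis
\cite{CDL}. Poliakovsky developed the method for general $C^1$ integrands, which
may depend on $x$ (see \cite{Pol2} and the references there). We take this idea
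from them, but use none of their results.

\subsection{Statement of the main result}
In what follows $N\ge2$, $M\ge1$, and $\Omega\subset\R^N$ is open, bounded and
has Lipschitz boundary. Our hypotheses are:
\begin{enumerate}[label=(A.\arabic*), ref=A.\arabic*]
\item\label{A1} $W\colon\ob\times\R^M\to[0,\infty)$ is continuous, and the zero
set of $W(x,\cdot)$ is $\{z_1(x),\dots,z_k(x)\}$, for some Lipschitz maps
$z_i\colon\ob\to\R^M$;
\item\label{A2} for some $\delta>0$ we have $|z_i-z_j|\ge\delta$ on $\ob$
whenever $i\ne j$;
\item\label{A3} for some $R,S>0$ we have $W(x,p)\ge S|p|$ whenever $x\in\Omega$
and $|p|>R$.
\end{enumerate}
By continuity \eqref{A3} holds for $x\in\ob$ as well, and it forces $|z_i|\le R$.
We fix positive numbers $\e_n\to0$ and put $\f_n\coloneqq\f_{\e_n}$, extended by
$\infty$ to $L^1(\Omega;\R^M)\setminus H^1(\Omega;\R^M)$.

\begin{definition}
For $x\in\ob$ and $p,q\in\R^M$ let
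\[
d_W(x,p,q)\coloneqq\inf_\gamma\int_{-1}^1 2\sqrt{W(x,\gamma(s))}\,|\gamma'(s)|\,ds,
\]
where $\gamma\in W^{1,1}((-1,1);\R^M)$, $\gamma(-1)=p$ and $\gamma(1)=q$. We write
$\sigma_{ij}(x)\coloneqq d_W(x,z_i(x),z_j(x))$.
\end{definition}

\begin{definition}
We denote by $BV(\Omega;z_1,\dots,z_k)$ the set of $u\in BV(\Omega;\R^M)$ with
$W(x,u(x))=0$ for a.e.\ $x$. For such $u$, with jump set $J_u$ and one-sided
limits $u^\pm$, let
\[
\f_0(u)\coloneqq\int_{J_u}d_W(x,u^+(x),u^-(x))\,d\hno(x).
\]
For all other $u\in L^1(\Omega;\R^M)$ let $\f_0(u)\coloneqq\infty$.
\end{definition}

\begin{theorem}\label{thm:main}
Assume \eqref{A1}--\eqref{A3}. Every sequence $\{u_n\}$ with
$\sup_n\f_n(u_n)<\infty$ has a subsequence converging in $L^1(\Omega;\R^M)$ to
some $u\in BV(\Omega;z_1,\dots,z_k)$ with $\f_0(u)<\infty$. Furthermore, $\f_0$
is the $\Gamma$-limit of $\f_n$ in $L^1(\Omega;\R^M)$.
\end{theorem}

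\subsection{Sketch of the strategy}
Call $\phi\colon\R^M\to\R$ a \emph{calibration at $x$} if
$|\nabla\phi|\le2\sqrt{W(x,\cdot)}$. The classical lower bound
\cite{Mod,FT,Bal} composes $u_n$ with one such function, the geodesic distance
from a well. When the wells move, the distance computed at $x_0$ need not be a
calibration at nearby points. We flatten it near the wells and near infinity, and
reduce its slope slightly. This costs arbitrarily little. The constraint is now
strict on a compact set and trivial elsewhere, so it persists for $x$ near $x_0$.
This observation replaces the whole study of geodesics. A related device,
lowering a potential with fixed wells until it vanishes around them, is used in
\cite{CP}.

For the upper bound we mollify the characteristic functions of the phases at
scale $\e$. This gives a map $v^\e$ into a simplex, and near a typical point of
an interface $v^\e$ runs along one edge. We set $u_\e(x)=\Phi(x,v^\e(x))$, where
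$\Phi(x,\cdot)$ sends vertices to wells and edges to almost optimal profiles.
Fubini's theorem turns the energy into an integral over the interfaces with a
bounded integrand, so the junctions, being $\hno$-null, require no attention. The
dependence of the profiles on $x$ is handled by cutting the phases into small
pieces and regarding each piece as a phase.

Two further ingredients are standard. The reparametrization in
Section~\ref{sec:tech} is a variant of that in \cite{Mod,Bal}, and compactness is
proved with cut-off functions around the wells (compare
\cite[Section 2.2]{Bet}).

\subsection{A discussion on the assumptions}
Theorem 1.4 of \cite{CG} has the same conclusion as Theorem~\ref{thm:main}. It
assumes \eqref{A1}--\eqref{A3}, and in addition that $W$ is locally Lipschitz and
equals $\alpha_i|p-z_i(x)|^2$ in a uniform neighborhood of the $i$-th well. It is
therefore a special case of Theorem~\ref{thm:main}. Among the variants considered
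in \cite{CG}, we also recover the one with a mass constraint. We do not address
Dirichlet data or wells that touch.

\subsection{Outline of the paper}
Section~\ref{sec:prel} lists the results we quote. Section~\ref{sec:tech}
constructs profiles and calibrations, and Section~\ref{sec:proof} proves
Theorem~\ref{thm:main}. The mass constraint is added in Section~\ref{sec:mass}.
The letters $C$ and $c$ stand for positive constants that do not depend on $n$ or
$\e$.

\section{Preliminaries}\label{sec:prel}

\subsection{Functions of bounded variation}
The space $BV(\Omega)$ is stable under composition with Lipschitz maps and under
multiplication by Lipschitz functions. We also use the following facts from
\cite[Chapter 3]{AFP}.
\begin{enumerate}[label=(B.\arabic*), ref=B.\arabic*]
\item\label{B1} \emph{Compactness.} A bounded sequence in $BV(\Omega)$ has a
subsequence converging in $L^1(\Omega)$ to an element of $BV(\Omega)$.
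\item\label{B2} \emph{Jump part.} If $w\in BV$, then
$|Dw|\ge|w^+-w^-|\,\hno\restr J_w$.
\item\label{B3} \emph{Extension.} Every $w\in BV(\Omega)$ has an extension
$\widetilde w\in BV(\R^N)$ with $|D\widetilde w|(\partial\Omega)=0$.
\item\label{B4} \emph{Coarea formula.} If $w\in BV$ and $E$ is a Borel set, then
$|Dw|(E)=\int_\R|D\ca_{\{w>t\}}|(E)\,dt$.
\item\label{B5} \emph{Relative isoperimetric inequality.} If $P$ has finite
perimeter in an open ball $B$, then
$\min\{\mathcal L^N(B\cap P),\mathcal L^N(B\setminus P)\}^{(N-1)/N}
\le C_N|D\ca_P|(B)$.
\end{enumerate}

\subsection{Caccioppoli partitions}
The \emph{interface} $\Sigma(P,P')$ of two disjoint Borel sets is the Borel set
of those $y$ for which there is a unit vector $\nu$ such that, as $\e\to0$,
\begin{equation}\label{eq:blowup}
\ca_P(y+\e\,\cdot)\to\ca_{\{\xi\cdot\nu>0\}}
\quad\text{and}\quad
\ca_{P'}(y+\e\,\cdot)\to\ca_{\{\xi\cdot\nu<0\}}
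\qquad\text{in }L^1_{\rm loc}(\R^N).
\end{equation}
By a \emph{Caccioppoli partition} of a bounded open set $A$ we mean a partition
into finitely many Borel sets $P_1,\dots,P_m$ of finite perimeter in $A$. Its
interfaces $\Sigma(P_a,P_b)$, $a<b$, are pairwise disjoint.

\begin{theorem}[De Giorgi, Federer]\label{thm:DG}
Given a Caccioppoli partition of $A$, consider on $A$ the measure
$\mu\coloneqq\sum_{a<b}\hno\restr\Sigma(P_a,P_b)$.
\begin{itemize}
\item[$(i)$] We have $|D\ca_{P_a}|=\sum_{b\ne a}\hno\restr\Sigma(P_a,P_b)$ in
$A$. In particular $\mu$ is finite and $|D\ca_{P_a}|\le\mu$.
\item[$(ii)$] For $\mu$-a.e.\ $y$, with $\nu$ as in \eqref{eq:blowup}, we have
$\e^{1-N}\mu(y+\e B)\to\hno(B\cap\nu^\perp)$ as $\e\to0$, for every open ball
$B\subset\R^N$.
\end{itemize}
\end{theorem}

For $(i)$ see \cite[Theorems 3.59, 3.61 and 4.17]{AFP}. On $\Sigma(P_a,P_b)$,
statement $(ii)$ with $|D\ca_{P_a}|$ in place of $\mu$ is given by the blow-up in
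\cite[Theorem 3.59]{AFP}. The remainder $\mu-|D\ca_{P_a}|$ does not charge
$\Sigma(P_a,P_b)$, so its $(N-1)$-dimensional density vanishes $\hno$-a.e.\ there
\cite[Theorem 2.56]{AFP}.

Fix $\zeta\in C_c^\infty(\R^M;[0,1])$ supported in the open ball $B(0,\delta/2)$
and equal to $1$ near the origin. If $u\in BV(\Omega;z_1,\dots,z_k)$ and
$\Omega_i\coloneqq\{u=z_i\}$, then, for a suitable representative of $u$,
\[
u=\sum_i z_i\ca_{\Omega_i},\qquad \ca_{\Omega_i}=\zeta(u-z_i).
\]
Hence the $\Omega_i$ form a Caccioppoli partition of $\Omega$. The same two
identities show that $u$ and $(\ca_{\Omega_1},\dots,\ca_{\Omega_k})$ have the
same jump points. So $J_u$ is the disjoint union of the sets
$\Sigma_{ij}\coloneqq\Omega\cap\Sigma(\Omega_i,\Omega_j)$, $i<j$, and
\begin{equation}\label{eq:F0}
\hno(J_u)<\infty,\qquad
\f_0(u)=\sum_{i<j}\int_{\Sigma_{ij}}\sigma_{ij}\,d\hno .
\end{equation}

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-convergence}
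The last assertion of Theorem~\ref{thm:main} means that, for each $u$, all
sequences $u_n\to u$ in $L^1$ satisfy $\liminf_n\f_n(u_n)\ge\f_0(u)$, and at
least one satisfies $\limsup_n\f_n(u_n)\le\f_0(u)$. The second requirement is
trivial unless $u\in BV(\Omega;z_1,\dots,z_k)$.

\section{Existence of almost optimal profiles and calibrations}\label{sec:tech}

Fix $\beta\in C^1(\R)$ with $\beta=0$ on $(-\infty,-1]$ and
$\beta(t)+\beta(-t)=1$. Given indices $i,j$, a point $x\in\ob$ and
$g\in C^1_c(\R;\R^M)$, define a profile $\gamma$ and its energy by
\begin{equation}\label{eq:profile}
\gamma(t)\coloneqq\beta(t)z_i(x)+\beta(-t)z_j(x)+g(t),\qquad
\E_{ij}(x,g)\coloneqq\int_\R\left[W(x,\gamma)+|\gamma'|^2\right]dt.
\end{equation}
The integrand vanishes outside a compact interval independent of $x$, so
$\E_{ij}(\cdot,g)$ is continuous. Note also that $\E_{ii}(x,0)=0$.

\begin{lemma}\label{lem:local}
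The functions $\sigma_{ij}$ are continuous on $\ob$. Moreover, for each
$\theta>0$ there is $r>0$ with the following property. If $i\ne j$ and
$U\subset\ob$ has diameter less than $r$, then there are $g\in C_c^1(\R;\R^M)$
and a Lipschitz function $\phi\in C^1(\R^M)$ such that, for all $x\in U$,
\begin{gather}
|\nabla\phi|\le2\sqrt{W(x,\cdot)}\quad\text{on }\R^M,\label{eq:cal}\\
\phi(z_i(x))-\phi(z_j(x))\ge\sigma_{ij}(x)-\theta,\qquad
\E_{ij}(x,g)\le\sigma_{ij}(x)+\theta.\label{eq:almost}
\end{gather}
\end{lemma}

\begin{proof}
Fix $\theta>0$, $i\neq j$ and $x_0\in\ob$, and write
$\sigma\coloneqq\sigma_{ij}(x_0)$.

\smallskip\noindent\textbf{Step 1:} (\emph{the profile}).
The integral defining $d_W$ is continuous on $W^{1,1}$. Take an almost optimal
curve from $z_j(x_0)$ to $z_i(x_0)$, and approximate its derivative in $L^1$ by a
function in $C_c((-1,1);\R^M)$ with the same integral. We obtain
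$\gamma_0\in C^1(\R;\R^M)$, equal to $z_j(x_0)$ on $(-\infty,-1]$ and to
$z_i(x_0)$ on $[1,\infty)$, with
\[
\int_{-1}^1 2\alpha\omega\,ds<\sigma+\frac\theta2,
\qquad\text{where }\alpha\coloneqq\sqrt{W(x_0,\gamma_0)},\quad
\omega\coloneqq|\gamma_0'|.
\]
For $\eta>0$, reparametrize $\gamma_0$ by the $C^1$ diffeomorphism of $\R$ given
by $dt/ds=(\omega+\eta)/(\alpha+\eta)$. The new curve has the form
\eqref{eq:profile} with $x=x_0$ and some $g\in C_c^1$, and
\[
\E_{ij}(x_0,g)
=\int_{-1}^1\left[\alpha^2\,\frac{\omega+\eta}{\alpha+\eta}
+\omega^2\,\frac{\alpha+\eta}{\omega+\eta}\right]ds
\le\int_{-1}^12(\alpha+\eta)(\omega+\eta)\,ds<\sigma+\frac\theta2
\]
if $\eta$ is small.

\smallskip\noindent\textbf{Step 2:} (\emph{the calibration}).
Let $F\coloneqq2\sqrt{W(x_0,\cdot)}$ and $d\coloneqq d_W(x_0,z_j(x_0),\cdot)$.
Comparison with segments gives $|d(p)-d(q)|\le|p-q|\max_{[p,q]}F$, so $d$ is
locally Lipschitz and $|\nabla d|\le F$ a.e. By \eqref{A3} we have
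$d(p)\ge2\sqrt{SR}\,(|p|-R)$, so the sublevel sets of $d$ are compact.

Choose $\psi\in C_c(\R)$ with $0\le\psi<1$, vanishing in a neighborhood of each
of the numbers $d(z_1(x_0)),\dots,d(z_k(x_0))$, and such that
$\int_0^\sigma\psi>\sigma-\theta/2$. The function
$\phi_0(p)\coloneqq\int_0^{d(p)}\psi$ satisfies
\[
\phi_0(z_i(x_0))-\phi_0(z_j(x_0))>\sigma-\frac\theta2,
\qquad |\nabla\phi_0|\le G\coloneqq(\psi\circ d)\,F\quad\text{a.e.}
\]
The function $G$ is continuous, and its support is compact and contains no zero
of $F$. Let $K$ be a compact neighborhood of this support on which $F>0$. Then
$G<F$ on $K$. Mollifications of $G$ converge uniformly to $G$, so a sufficiently
fine mollification $\phi$ of $\phi_0$ satisfies
\[
\phi(z_i(x_0))-\phi(z_j(x_0))>\sigma-\frac\theta2,\qquad
|\nabla\phi|<F\ \text{ on }K,\qquad \nabla\phi=0\ \text{ outside }K.
\]
Since $\sqrt W$ is uniformly continuous on $\ob\times K$, inequality
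\eqref{eq:cal} holds for all $x\in\ob$ near $x_0$.

\smallskip\noindent\textbf{Step 3:} (\emph{conclusion}).
For such $x$ we have
\[
\phi(z_i(x))-\phi(z_j(x))\le\sigma_{ij}(x)\le\E_{ij}(x,g).
\]
The first inequality follows by integrating \eqref{eq:cal} along curves, and the
second from $2\sqrt W|\gamma'|\le W+|\gamma'|^2$. The two outer terms are
continuous in $x$. They differ by less than $\theta$ at $x_0$, hence in a
relatively open neighborhood of $x_0$, on which \eqref{eq:almost} follows. We
also get $\limsup_{x\to x_0}|\sigma_{ij}(x)-\sigma|\le\theta$, which proves
continuity because $\theta$ is arbitrary. Finally, these neighborhoods cover the
compact set $\ob$ as $x_0$ varies. Take for $r$ a Lebesgue number common to the
covers obtained for the finitely many pairs $(i,j)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Compactness}

\begin{proposition}\label{prop:cpt}
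If $\sup_n\f_n(u_n)<\infty$, then a subsequence of $\{u_n\}$ converges in $L^1$
to some $u\in BV(\Omega;z_1,\dots,z_k)$, and $\f_0(u)<\infty$.
\end{proposition}

\begin{proof}
Let $w_n^i\coloneqq\zeta(u_n-z_i)$. The potential has a positive minimum on the
compact set $\{(x,p):p-z_i(x)\in\operatorname{supp}\nabla\zeta\}$. Hence
\[
|\nabla w_n^i|\le C\sqrt{W(x,u_n)}\,|\nabla u_n|+C
\le C\left[\frac1{\e_n}W(x,u_n)+\e_n|\nabla u_n|^2\right]+C,
\]
and by \eqref{B1} we may assume that $w_n^i\to w^i\in BV(\Omega)$ in $L^1$ for
each $i$. Next, for each $\theta>0$ there is $C_\theta$ such that
\[
\Big|p-\sum_i\zeta(p-z_i(x))\,z_i(x)\Big|\le\theta+C_\theta W(x,p)
\qquad\text{on }\ob\times\R^M.
\]
For $|p|>R$ this follows from \eqref{A3}. For $|p|\le R$ it follows by
compactness, since the left-hand side is continuous and vanishes wherever $W$
does. As $\int_\Omega W(x,u_n)\,dx\to0$, we conclude that
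$u_n\to u\coloneqq\sum_iw^iz_i\in BV(\Omega;\R^M)$ in $L^1$. Fatou's lemma gives
$W(x,u)=0$ a.e. Finally, $\f_0(u)<\infty$ by \eqref{eq:F0}, the $\sigma_{ij}$
being bounded.
\end{proof}

\subsection{Liminf inequality}

\begin{proposition}\label{prop:liminf}
If $u_n\to u$ in $L^1(\Omega;\R^M)$, then $\f_0(u)\le\liminf_n\f_n(u_n)$.
\end{proposition}

\begin{proof}
We may assume that the lower limit is finite and, along a subsequence, that it is
a limit. Then $u\in BV(\Omega;z_1,\dots,z_k)$ by Proposition~\ref{prop:cpt}.
Along a further subsequence, the measures
\[
\lambda_n\coloneqq\left[\frac1{\e_n}W(x,u_n)+\e_n|\nabla u_n|^2\right]
\mathcal L^N\restr\Omega
\]
converge weakly-$*$ in $\Omega$ to a Radon measure $\lambda$, with
$\lambda(\Omega)\le\lim_n\f_n(u_n)$.

Fix $\theta>0$, and let $r$ be as in Lemma~\ref{lem:local}. Given $i<j$ and an
open set $U\subset\Omega$ of diameter less than $r$, let $\phi$ be the
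corresponding calibration. By \eqref{eq:cal} and Young's inequality,
$|D(\phi\circ u_n)|\le\lambda_n$ in $U$. Thus
\[
\int_U\phi(u_n)\operatorname{div}X\,dx\le\int_U|X|\,d\lambda_n
\qquad\text{for all }X\in C_c^1(U;\R^N),
\]
and letting $n\to\infty$ gives $|D(\phi\circ u)|\le\lambda$ in $U$. On
$\Sigma_{ij}$ the one-sided limits of $\phi\circ u$ are $\phi(z_i)$ and
$\phi(z_j)$. So \eqref{B2} and \eqref{eq:almost} yield
\[
\lambda(E)\ge\int_E(\sigma_{ij}-\theta)\,d\hno
\qquad\text{for every Borel set }E\subset\Sigma_{ij}\cap U.
\]
Split each $\Sigma_{ij}$ into finitely many disjoint Borel sets, each contained
in some such $U$, and add up. By \eqref{eq:F0} we get
$\lambda(\Omega)\ge\f_0(u)-\theta\,\hno(J_u)$. Now let $\theta\to0$.
\end{proof}

\subsection{Limsup inequality}

\begin{proposition}\label{prop:limsup}
Every $u\in BV(\Omega;z_1,\dots,z_k)$ is the $L^1$ limit of a sequence $\{u_n\}$
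with $\limsup_n\f_n(u_n)\le\f_0(u)$.
\end{proposition}

We first show that arbitrary profiles can be placed on the interfaces of an
arbitrary partition. Different sets of the partition are allowed to carry the
same well.

\begin{lemma}\label{lem:moll}
Let $P_1,\dots,P_m$ be a Caccioppoli partition of a bounded open set
$A\supset\ob$. Assign an index $i(a)\in\{1,\dots,k\}$ to each $a$, and a function
$g_{ab}\in C_c^1(\R;\R^M)$ to each pair $a<b$. Then there are Lipschitz maps
$u_n$ converging in $L^1(\Omega;\R^M)$ to
$u\coloneqq\sum_az_{i(a)}\ca_{P_a}$, such that
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\f_n(u_n)\le\sum_{a<b}\int_{\ob\cap\Sigma(P_a,P_b)}
\E_{i(a)i(b)}(y,g_{ab})\,d\hno(y).
\end{equation}
\end{lemma}

\begin{proof}
We write $\e$ for $\e_n$ and $u_\e$ for $u_n$, and let $\mu$ be as in
Theorem~\ref{thm:DG}.

\smallskip\noindent\textbf{Step 1:} (\emph{definition of $u_\e$}).
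Choose $T>1$ so that every $g_{ab}$ is supported in $(-T,T)$, and let
$B\coloneqq B(0,T)\subset\R^N$. Let $\rho\in C_c^\infty(\R^N)$ be a radial
probability density with $\{\rho>0\}=B$, and set
\[
h(t)\coloneqq\int_{\{\xi_1<t\}}\rho(\xi)\,d\xi .
\]
Then $h(t)+h(-t)=1$, and $h'>0$ on $(-T,T)$. So $h\colon[-T,T]\to[0,1]$ has a
continuous inverse $\tau$, which is smooth on $(0,1)$. There is
$\kappa\in(0,1/m)$ such that $\beta\circ\tau$ equals $0$ on $[0,\kappa]$ and $1$
on $[1-\kappa,1]$, while every $g_{ab}\circ\tau$ vanishes on both intervals. For
$x\in\ob$ and $v\in[0,1]^m$ define
\[
\Phi(x,v)\coloneqq\sum_a\beta(\tau(v_a))\,z_{i(a)}(x)
+\sum_{a<b}\frac{v_b}{1-v_a}\,g_{ab}(\tau(v_a)),
\]
where a term of the second sum is read as zero if $v_a=1$. By the choice of
$\kappa$, the map $\Phi$ is Lipschitz and $\nabla_v\Phi$ exists and is
continuous. If $e_1,\dots,e_m$ is the standard basis of $\R^m$, then
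\begin{equation}\label{eq:vertex}
\Phi(x,v)=z_{i(a)}(x)\qquad\text{if }v_1+\dots+v_m=1\text{ and }v_a>1-\kappa,
\end{equation}
and, for $a<b$ and $|t|<T$,
\begin{equation}\label{eq:edge}
\Phi\big(x,h(t)e_a+h(-t)e_b\big)
=\beta(t)z_{i(a)}(x)+\beta(-t)z_{i(b)}(x)+g_{ab}(t).
\end{equation}
Now let $\chi\coloneqq(\ca_{P_1},\dots,\ca_{P_m})$ and
\[
v^\e(x)\coloneqq\int_B\rho(\xi)\,\chi(x+\e\xi)\,d\xi,\qquad
u_\e(x)\coloneqq\Phi(x,v^\e(x)).
\]
Since $v^\e\to\chi$ in $L^1$, we have $u_\e\to\Phi(\cdot,\chi)=u$ in
$L^1(\Omega;\R^M)$. From now on $\e$ is so small that
$\ob+\e\overline B\subset A$. Then $\sum_av_a^\e=1$ on $\ob$.

\smallskip\noindent\textbf{Step 2:} (\emph{the energy as an integral over the
interfaces}).
Consider the transition layer
\[
L_\e\coloneqq\{x\in\Omega:\max\nolimits_av_a^\e(x)\le1-\kappa\}.
\]
By \eqref{eq:vertex}, on the open set $\Omega\setminus L_\e$ the map $u_\e$
coincides locally with a well, so its energy there is at most $C\e$. By the chain
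rule and the Lipschitz continuity of the wells,
\begin{equation}\label{eq:layer}
\f_\e(u_\e)\le C\e+\frac1\e\int_{L_\e}f_\e\,dx,
\end{equation}
where
\[
f_\e(x)\coloneqq W(x,u_\e(x))
+\Big(\big|\nabla_v\Phi(x,v^\e(x))\,\e\nabla v^\e(x)\big|+C\e\Big)^2 .
\]
As $\e|\nabla v^\e|\le C$, the functions $f_\e$ are uniformly bounded.

Let $x\in L_\e$. The largest component $v_a^\e(x)$ is at least $1/m$, so it lies
in $[\kappa,1-\kappa]$. Hence $P_a$ and its complement each occupy a volume of at
least $\kappa\e^N/\max\rho$ in the ball $x+\e B$. By \eqref{B5} and
Theorem~\ref{thm:DG}$(i)$,
\[
\Theta_\e(x)\coloneqq\e^{1-N}\mu(x+\e B)\ge c\qquad\text{for all }x\in L_\e .
\]
Set $q_\e\coloneqq f_\e/\Theta_\e$ on $L_\e$ and $q_\e\coloneqq0$ on
$\R^N\setminus L_\e$. These Borel functions are uniformly bounded, and Fubini's
theorem gives
\begin{equation}\label{eq:fubini}
\frac1\e\int_{L_\e}f_\e\,dx
=\frac1{\e^N}\int_{L_\e}q_\e(x)\,\mu(x+\e B)\,dx
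=\int_A\int_Bq_\e(y+\e\xi)\,d\xi\,d\mu(y).
\end{equation}

\smallskip\noindent\textbf{Step 3:} (\emph{passage to the limit}).
If $y\notin\ob$, the last integrand vanishes for small $\e$. Let instead
$y\in\ob\cap\Sigma(P_a,P_b)$, with $a<b$, be a point at which
Theorem~\ref{thm:DG}$(ii)$ holds. Denote by $\gamma(t)$ the right-hand side of
\eqref{eq:edge} at $x=y$.

The function $v^\e(y+\e\,\cdot)$ is the convolution of $\chi(y+\e\,\cdot)$ with
the fixed smooth kernel $\rho$. By \eqref{eq:blowup}, it converges in
$C^1_{\rm loc}(\R^N)$ to
\[
\xi\mapsto h(\xi\cdot\nu)e_a+h(-\xi\cdot\nu)e_b .
\]
Fix $\xi\in B$ and put $t\coloneqq\xi\cdot\nu$. By \eqref{eq:edge}, its
derivative in $t$, and the continuity of $W$, $\Phi$ and $\nabla_v\Phi$,
\[
f_\e(y+\e\xi)\to W(y,\gamma(t))+|\gamma'(t)|^2
\]
along those $\e$ for which $y+\e\xi\in\Omega$. For the remaining $\e$ we have
$q_\e(y+\e\xi)=0$. By Theorem~\ref{thm:DG}$(ii)$,
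\[
\Theta_\e(y+\e\xi)\to\hno\big((\xi+B)\cap\nu^\perp\big)=\hno(B_t)>0,
\qquad B_t\coloneqq\{\xi'\in B:\xi'\cdot\nu=t\}.
\]
We integrate over $B$ slice by slice. The areas of the slices cancel:
\[
\int_B\limsup_{\e\to0}q_\e(y+\e\xi)\,d\xi
\le\int_{-T}^T\frac{W(y,\gamma(t))+|\gamma'(t)|^2}{\hno(B_t)}\,\hno(B_t)\,dt
=\E_{i(a)i(b)}(y,g_{ab}).
\]
Since $\mu$ is finite and the $q_\e$ are uniformly bounded, the reverse Fatou
lemma applies to \eqref{eq:fubini}. Together with \eqref{eq:layer}, it gives
\eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limsup}]
Let $A$ be an open cube containing $\ob$. We first extend the partition
$\Omega_i=\{u=z_i\}$ to $A$. Let $\widetilde w$ be an extension of
$\sum_ii\,\ca_{\Omega_i}$ as in \eqref{B3}. By \eqref{B4}, for $1\le i<k$ there
is $t_i\in(i,i+1)$ such that $\{\widetilde w>t_i\}$ has finite perimeter and
$|D\ca_{\{\widetilde w>t_i\}}|(\partial\Omega)=0$. With $t_0\coloneqq-\infty$ and
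$t_k\coloneqq\infty$, the sets
\[
\widetilde\Omega_i\coloneqq A\cap\{t_{i-1}<\widetilde w\le t_i\}
\]
form a Caccioppoli partition of $A$ with $\widetilde\Omega_i\cap\Omega=\Omega_i$.
By Theorem~\ref{thm:DG}$(i)$, its interfaces meet $\partial\Omega$ in an
$\hno$-null set.

Fix $\theta>0$ and let $r$ be as in Lemma~\ref{lem:local}. Partition $A$ into
finitely many cubes $Q$ of diameter less than $r$. Enumerate the sets
$\widetilde\Omega_i\cap Q$ as $P_1,\dots,P_m$, and let $i(a)$ be the index $i$
from which $P_a$ arises. For $a<b$ choose $g_{ab}$ as follows.
\begin{itemize}
\item If $i(a)=i(b)$ or $\overline{P_a}\cap\ob=\emptyset$, take $g_{ab}=0$. Such
a pair contributes nothing to \eqref{eq:upper}.
\item Otherwise, take the function given by Lemma~\ref{lem:local} for the indices
$i(a),i(b)$ and the set $U=\overline{P_a}\cap\ob$.
\end{itemize}
For the pairs of the second kind, the sets $\Sigma(P_a,P_b)$ are pairwise
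disjoint and
\[
\Sigma(P_a,P_b)\subset\overline{P_a}\cap
\Sigma(\widetilde\Omega_{i(a)},\widetilde\Omega_{i(b)}).
\]
So Lemma~\ref{lem:moll}, \eqref{eq:almost} and \eqref{eq:F0} provide $u_n\to u$
in $L^1$ with
\[
\limsup_{n\to\infty}\f_n(u_n)
\le\sum_{i<j}\int_{\Sigma_{ij}}(\sigma_{ij}+\theta)\,d\hno
=\f_0(u)+\theta\,\hno(J_u).
\]
A diagonal argument as $\theta\to0$ gives the required sequence.
\end{proof}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:cpt},
\ref{prop:liminf} and \ref{prop:limsup}.

\section{Proof of the mass constrained variant}\label{sec:mass}

The following statement contains \cite[Theorem 1.5]{CG}. As in that paper, the
mass is corrected by adding a constant.

\begin{corollary}
In addition to \eqref{A1}--\eqref{A3}, suppose that $W(x,p)\le C|p-z_i(x)|^2$
whenever $|p-z_i(x)|\le c$, for each $i$. Let $\mathcal M\in\R^M$. Then
Theorem~\ref{thm:main} remains true if $\f_n(u)$ and $\f_0(u)$ are redefined to
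be $\infty$ whenever $\int_\Omega u\,dx\ne\mathcal M$.
\end{corollary}

\begin{proof}
The constraint is closed in $L^1$, so only the recovery sequence has to be
changed. In the proof of Lemma~\ref{lem:moll} we have
$\|v^\e-\chi\|_{L^1(\Omega)}\le C\e$, because $\chi\in BV(A;\R^m)$. As $\Phi$ is
Lipschitz, the average $c_\e$ of $u-u_\e$ over $\Omega$ satisfies
$|c_\e|\le C\e$. Replace $u_\e$ by $u_\e+c_\e$, which has the same mass as $u$.
The energy outside $L_\e$ is still at most $C\e$, by the additional hypothesis.
The function $f_\e$ changes by a quantity that tends to zero uniformly. Hence
Steps 2 and 3 of that proof still apply, and so does the proof of
Proposition~\ref{prop:limsup}.
\end{proof}

\end{document}
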